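\documentclass[10pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ur}{\mathring{U}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Ss}{\mathbf{S}_*}
\newcommand{\Hb}{\underline{H}}
\newcommand{\Cb}{\underline{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[A Short Proof of the Stability of Mixed Riemann Configurations]{A Short Proof of the Structural Stability of Mixed Riemann Configurations in Two-Dimensional Gas Dynamics}
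\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the 2D isentropic Euler equations, Jia and Luo proved that the planar configurations \emph{rarefaction--rarefaction}, \emph{shock--rarefaction} and \emph{rarefaction--vortex sheet--rarefaction} persist under small perturbations with vorticity. We give a short proof. The rarefaction wave is a finite Taylor expansion, corrected by solving one symmetric hyperbolic system. A similar correction, run backward in time, reduces each mixed configuration to a single discontinuity. The theorems of Majda and of Coulombel--Secchi then apply, as in the original proof. We also give a separate one-page proof of the energy estimate without loss of derivatives in the rarefaction region.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A jump in the initial state of a gas breaks up into shocks, vortex sheets and centered rarefaction waves. In two space dimensions each of these waves, taken alone, survives small perturbations. This is due to Majda \cite{Majda1,Majda2} for shocks, to Coulombel and Secchi \cite{CS1,CS2} for supersonic vortex sheets, and to Alinhac \cite{Alinhac} for rarefaction waves. Jia and Luo \cite{JL} recently proved the same for three configurations of several waves, denoted $R$-$R$, $S$-$R$ and $R$-$V$-$R$.

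Most of their work concerns the rarefaction wave. They couple acoustical wave equations to the transport of vorticity, extend the geometric estimates of Luo and Yu \cite{LY1,LY2} to this system, pass to a limit, and then recover the time derivatives at the tip of the fan. To join the waves they use a theory of the Goursat problem \cite{SY}, cited there as in preparation.

Our proof needs none of these tools, for two reasons. First, the outer boundary of the fan is known in advance, and the inner one can be drawn after the solution has been found. So no unknown characteristic surface has to be straightened or estimated during the construction. Second, the stability theorem allows the solution to be less regular than the data. So the singular terms in the energy estimate need not cancel. It is enough to start from an approximate solution whose error is a high power of $t$.

We use the classical Cauchy theory of symmetric hyperbolic systems. For $S$-$R$ and $R$-$V$-$R$ we also use, as \cite{JL} does, the theorems on a single shock and a single vortex sheet. They are stated as Theorems \ref{thm:Majda} and \ref{thm:CS}; see Remark \ref{rem:import} for the form in which they are quoted. Everything else is proved here.

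\subsection{The 2-D isentropic Euler system and its elementary waves}
On $\R\times\T\ni(x,y)$, where $\T=\R/2\pi\mathbb Z$, consider
\[
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad \partial_t(\rho v)+\nabla\cdot(\rho v\otimes v)+\nabla p=0,\qquad p=k_0\rho^\gamma,\quad 1<\gamma<3 .
\]
Let $c=\sqrt{p'(\rho)}$. Our unknown is $U=(a,b,q)^T$, where
\[
a=\frac{c}{\gamma-1}+\frac{v^1}{2},\qquad b=\frac{c}{\gamma-1}-\frac{v^1}{2},\qquad q=\frac{v^2}{\sqrt2}.
\]
The Riemann invariants $a,b$ are called $\underline w,w$ in \cite{JL}. For classical solutions with $c>0$ the system reads
\begin{equation}\label{eq:Euler}
U_t+A(U)U_x+B(U)U_y=0,\qquad A=\lambda I-cD,\qquad B=v^2I+\frac{c}{\sqrt2}\begin{pmatrix}0&0&1\\0&0&1\\1&1&0\end{pmatrix},
\end{equation}
where $\lambda=v^1+c$ and $D=\operatorname{diag}(0,2,1)$. Both matrices are \emph{symmetric and linear in $U$}. Put
\[
g=\frac{\gamma+1}{2},\qquad \mu=\frac{\gamma-1}{\gamma+1},\qquad \theta=\frac{3-\gamma}{\gamma+1},\qquad e_1=(1,0,0)^T .
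\]
Then $0<\mu,\theta<1$, $\lambda(U)=g(a-\theta b)$ and $A(U)e_1=\lambda(U)e_1$. The specific vorticity $\Omega=(\partial_xv^2-\partial_yv^1)/\rho$ is transported by the flow.

\begin{itemize}
\item {\bf Rarefaction waves.} The planar fan to the left of a constant state $U_r$ is $U_r+g^{-1}ze_1$, with $z=x/t-\lambda(U_r)\le0$. Its sound speed is $c_r+\mu z$. The reflection $(x,v^1)\mapsto(-x,-v^1)$ exchanges $a$ and $b$ and gives the other family.

\item {\bf Shock waves.} Let $U_\pm$ be solutions on $\pm(x-\psi(t,y))\ge0$, and write $[f]=f_+-f_-$ on $x=\psi$. They form a Lax shock of the first family if $\rho_+>\rho_-$ and
\begin{equation}\label{eq:shock}
\psi_t=\frac{[\rho(v^1-\psi_yv^2)]}{[\rho]},\qquad [v^1-\psi_yv^2]+J\sqrt{1+\psi_y^2}=0,\qquad [v^2+\psi_yv^1]=0,
\end{equation}
where $J=\big((p_+-p_-)(\rho_-^{-1}-\rho_+^{-1})\big)^{1/2}$.

\item {\bf Vortex sheets.} The tangential velocity jumps, and
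\begin{equation}\label{eq:sheet}
\psi_t=v^1_+-\psi_yv^2_+,\qquad [v^1-\psi_yv^2]=0,\qquad [c]=0 .
\end{equation}
\end{itemize}

\subsection{The background solutions}
Fix constant states $\Ur_l,\Ur_r$ of one of the following types. All states below have positive density.
\begin{itemize}
\item $R$-$R$. Here $\mathring a_l<\mathring a_r$, $\mathring b_l>\mathring b_r$ and $\mathring q_l=\mathring q_r$. The two fans enclose the state $\Ur_+=\Ur_-=(\mathring a_l,\mathring b_r,\mathring q_r)$.
\item $S$-$R$. A shock \eqref{eq:shock} joins $\Ur_-=\Ur_l$ to a state $\Ur_+=(\mathring a_+,\mathring b_r,\mathring q_r)$ with $\mathring a_+<\mathring a_r$. A fan joins $\Ur_+$ to $\Ur_r$.
\item $R$-$V$-$R$. Here $\mathring a_l<\mathring a_r$ and $\mathring b_l>\mathring b_r$. Between the fans, a vortex sheet separates $\Ur_-=(\mathring a_l,\mathring b_r,\mathring q_l)$ from $\Ur_+=(\mathring a_l,\mathring b_r,\mathring q_r)$. It is assumed supersonic:
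\begin{equation}\label{eq:supersonic}
|\mathring v^2_+-\mathring v^2_-|>2\sqrt2\,\mathring c_\pm .
\end{equation}
\end{itemize}

\subsection{Assumptions on the initial data}
Let $\Ss=\{t=x=0\}$.

\begin{definition}\label{def:data}
Smooth data $U_l$ on $x\le0$ and $U_r$ on $x\ge0$ are \emph{$\eps$-perturbed Riemann data} if
\[
\|U_l-\Ur_l\|_{H^{N_0}(x<0)}+\|U_r-\Ur_r\|_{H^{N_0}(x>0)}\le\eps
\]
and if, in the cases $R$-$R$ and $S$-$R$ only, they satisfy on $\Ss$
\begin{equation}\label{eq:compat}
v^2_l=v^2_r,\qquad \rho_l^{-k}\partial_x^kv^2_l=\rho_r^{-k}\partial_x^kv^2_r+F_k\quad(1\le k\le N_0).
\end{equation}
Here $F_k$ is the smooth function of the traces $\partial_x^i\partial_y^jU_{l,r}$, with $i<k$ and $i+j\le k$, that is defined in Section \ref{sec:RRproof} or \ref{sec:SRproof}.
\end{definition}

These are the hypotheses of \cite[Definitions 1.2--1.4]{JL}. There too, $F_k$ is given implicitly by the necessary conditions for the absence of a vortex sheet; see Remark \ref{rem:necessary}. The $S$-$R$ condition of \cite{JL} takes the form \eqref{eq:compat} once one uses the continuity of the mass flux across the shock.

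\medskip
{\bf (Rough statement of the main result)} On any fixed interval $[0,t^*]$, such data with $\eps$ small have an entropy solution that consists of the same waves as the background and is $O(\eps)$-close to it.

\subsection{Previous works}
The perturbed Riemann problem in one dimension is treated in \cite{LiYu}. We recall the multi-dimensional results closest to ours.

\textbf{Rarefaction waves.} Alinhac \cite{Alinhac} opens the fan into a fixed domain and builds an approximate solution of high order at $t=0$. We take both ideas from him. He also straightens the unknown characteristic surfaces, and concludes by Nash--Moser iteration. Luo and Yu \cite{LY1,LY2} obtained estimates without loss of derivatives for irrotational flow by acoustical geometry; see also the preprint \cite{HH}. From \cite{LY2} we take the idea of building a fan that is too wide and cutting it afterwards.

A later paper of Jia and Luo \cite{JL2} reaches vacuum for certain $\gamma$, which we do not. It already works with the symmetric first-order system, and it finds damping after subtracting an approximate profile. Its estimates are coupled to the characteristic geometry in two charts. Our existence proof uses neither damping nor estimates for that geometry. Our separate a priori estimate uses damping of a related kind.

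\textbf{Several waves.} Li \cite{Li} and Chen and Li \cite{ChenLi} combine waves within Alinhac's framework. The idea of replacing a fan by auxiliary smooth Cauchy data, so that the theorems on a single discontinuity apply, belongs to \cite{JL}. We keep this idea and change the construction of the auxiliary data.

\textbf{Characteristic and singular initial value problems.} Transport equations for normal derivatives along a characteristic surface are classical \cite[Chapter VI]{CH}. A geometric version for the Euler equations is in \cite{WYY}. Rendall \cite{Rendall} reduces a characteristic problem to a Cauchy problem by cutting off, on one side of the surface, an error that vanishes to high order. Overcoming a $1/t$ singularity by a high power of $t$ is the usual device for Fuchsian equations \cite{Kich}. Our contribution is to show that these devices suffice for the present problem.

\subsection{Characteristic fronts and adapted coordinates}
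The eigenvalues of $A(U)-\xi B(U)$ are simple, and the largest is
\[
\Lambda(U,\xi)=v^1-\xi v^2+c\sqrt{1+\xi^2}.
\]
We call a graph $x=\phi(t,y)$ a \emph{front} of $U$ if the trace $U_0(t,y)$ of $U$ on it satisfies $\phi_t=\Lambda(U_0,\phi_y)$. Set
\begin{equation}\label{eq:N}
\Ah(U)=A(U)-\phi_yB(U),\qquad \cN=\Ah(U_0)-\phi_tI\le0 .
\end{equation}
The sign of $\cN$ means that $L^2$ energy can only leave the region to the right of a front. The kernel of $\cN$ is spanned by a unit vector $r$, with $r=e_1$ where $\phi_y=0$.

We use the coordinates $x=\phi(t,y)+\kappa z$, with $\kappa=t$ for a fan and $\kappa=1$ for a smooth flow. Thus $\kappa'=1$ or $0$. For $U(t,x,y)=W(t,z,y)$, the system \eqref{eq:Euler} becomes
\begin{equation}\label{eq:P}
P(W):=\kappa\big(W_t+B(W)W_y\big)+\big(\Ah(W)-\phi_t-\kappa'z\big)W_z=0 .
\end{equation}
By linearity of $A$ and $B$ we have $P(W+V)-P(W)=\kappa V_t+\cR_W(V)$, where
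\begin{equation}\label{eq:R}
\cR_W(V)=\big(\Ah(W+V)-\phi_t-\kappa'z\big)V_z+\kappa B(W+V)V_y+\Ah(V)W_z+\kappa B(V)W_y .
\end{equation}
Multiplying \eqref{eq:P} by $r$ at $z=0$, we see that the trace of a solution on a front satisfies
\begin{equation}\label{eq:constraint}
\phi_t=\Lambda(U_0,\phi_y),\qquad r\cdot\big(\partial_tU_0+B(U_0)\partial_yU_0\big)=0 .
\end{equation}

\section{Main theorems}

\subsection{Conventions on constants}
Fix $t^*>0$ and $0<u^*<\mathring c_r/\mu$. We write $f=O(\eps)$ if all derivatives of $f$ of order at most $m$ are continuous up to the boundary and bounded by $C\eps$. On unbounded domains we require the same bound in $L^2$ on each time slice.

We do not track $m$. Each statement means that, for every $m$, its conclusion holds with index $m$, provided that $N_0$ and the indices in its hypotheses are large enough and $\eps$ is small enough. The proof has finitely many steps, so the indices can be chosen from the last step backward, and $\eps$ is chosen at the end. By Taylor's formula, an $O(\eps)$ function that vanishes at $t=0$ is $tO(\eps)$.

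A \emph{characteristic datum} near a constant state $\Ur$ is a solution $(\phi,U_0)$ of \eqref{eq:constraint} on $[0,t^*]\times\T$ with
\[
\phi(0,\cdot)=0,\qquad \phi=\lambda(\Ur)t+O(\eps),\qquad U_0=\Ur+O(\eps).
\]
To such a datum we attach the profile
\[
W_0(z,y)=U_0(0,y)+g^{-1}ze_1 .
\]
The data on $x\ge0$ determine a classical solution $U_r$ to the right of a front $C_0$, and its trace there is a characteristic datum (Section \ref{sec:fronts}). In the next two theorems $(\phi,U_0)$ is this datum and $\kappa=t$.

\subsection{A priori energy estimate}
Let $Q=U_0(t,y)+g^{-1}ze_1$ and $\partial=(\partial_z,\partial_y)$. Sobolev norms are taken on time slices, in the variables $(z,y)$.

\begin{theorem}\label{thm:apriori}
Let $s\ge4$ and $0<\delta<t_1\le t^*$. Let $W=Q+V$ be a smooth solution of \eqref{eq:P} on $\{\delta\le t\le t_1,\ h(t,y)\le z\le0\}$. Assume that $V=0$ on $z=0$ and that $z=h$ is a front with $h(\delta,\cdot)=-u^*$. Assume also that $\|V(\delta)\|_{H^s}\le\eps\delta$, $\|\Omega(\delta)\|_{H^s}\le\eps$, and
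\begin{equation}\label{eq:flux}
\int_\delta^t\!\!\int_{z=0}\Big(\sum_{|\beta|<s}|\nabla_{t,y}\partial^\beta V|^2+\sum_{|\beta|\le s}|\partial^\beta\Omega|^2\Big)dy\,dt'\le\eps^2t\qquad(\delta\le t\le t_1).
\end{equation}
Then, with $C$ and the smallness of $\eps$ independent of $\delta$ and $t_1$,
\[
t^{-1}\|V\|_{H^s}+\|V_t\|_{H^{s-1}}+\|\Omega\|_{H^s}+\|h+u^*\|_{C^1(\T)}\le C\eps .
\]
\end{theorem}

This is the first-order form of \cite[Theorem 2.4]{JL}, with $s=N_{\rm top}+1$. The commutators used there are $-\partial_z$ and $\partial_y+O(\eps)\partial_z$, and the wave energy of a function $f$ is comparable to $\int f_z^2+t^2(f_t^2+f_y^2)$. The other two theorems do not depend on this one.

\subsection{Existence of rarefaction waves}
\begin{theorem}\label{thm:fan}
There is a solution $W$ of \eqref{eq:P} on $[0,t^*]\times[-u^*,0]\times\T$ with the following properties.
\begin{itemize}
\item[1)] $W=U_0$ on $z=0$, and $W=W_0+tO(\eps)$. In particular $|\partial_xa-\frac{2}{(\gamma+1)t}|\le C\eps$.
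\item[2)] Fix $z_0\in(-u^*,0)$. Each curve $z=z_0+O(\eps)$ in $\{t=0\}$ lies on a unique front $z=h(t,y)$, and $h=z_0+O(\eps)$.
\item[3)] Fix $\bar u<u^*$. The fronts $C_u$ issuing from $z=-u$, $0\le u\le\bar u$, foliate the region between $C_{\bar u}$ and $C_0$. Label their generators by the initial value $\vartheta$ of $y$. Then $(u,\vartheta)=(-z,\,y-\mathring v_r^2t)+O(\eps)$. Hence $W$ is also regular up to $t=0$ in the acoustical coordinates $(t,u,\vartheta)$.
\item[4)] Any $C^2$ solution with the same values on $t=0$ and on $z=0$ equals $W$ to the right of each front in 2).
\end{itemize}
\end{theorem}

This contains \cite[Theorem 2.5]{JL}.

\subsection{Applications to the Riemann problem}
The main theorem is the following; it is \cite[Theorems 2.7--2.9]{JL}.

\begin{theorem}\label{thm:main}
Fix a background of type $R$-$R$, $S$-$R$ or $R$-$V$-$R$, a time $t^*>0$ and an integer $N\geq 2$. There are $N_0$, $\eps_*>0$ and $C$ such that all $\eps$-perturbed Riemann data with $\eps\le\eps_*$ have an entropy solution on $[0,t^*]\times\R\times\T$ with the following structure.
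\begin{itemize}
\item[1)] Graphs issuing from $\Ss$ divide space-time into regions. From left to right they are
\[
\Cb_0,\Hb,H,C_0\quad(R\text{-}R),\qquad S,H,C_0\quad(S\text{-}R),\qquad \Cb_0,\Hb,\mathcal V,H,C_0\quad(R\text{-}V\text{-}R).
\]
Each is within $C\eps$ of its background plane in $C^N$. The surfaces $\Cb_0,\Hb,H,C_0$ are characteristic. They and $S$ are determined by the data.
\item[2)] Between $H$ and $C_0$ the solution is the fan of Theorem \ref{thm:fan}. Between $\Cb_0$ and $\Hb$ it is the corresponding fan of the other family. Across these four surfaces it is continuous but not $C^1$.
\item[3)] In every other region it is $C^N$ up to the boundary, including $\Ss$, and within $C\eps$ of the background state in $C^N$.
\item[4)] $S$ is a Lax shock and $\mathcal V$ is a vortex sheet.
\end{itemize}
\end{theorem}

\subsection{Ideas of the proof}
\begin{itemize}
\item \textbf{One expansion, used twice.} Lemma \ref{lem:jets} solves $P(W)=0$ to high order in $z$ along a given front. With $\kappa=t$ it starts a fan at $C_0$. With $\kappa=1$ it starts a smooth flow at $H$, and leaves one function on $\Ss$ free at each order.
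\item \textbf{The fan.} We also expand in $t$, and remove the error on $z<0$ by solving forward in time. The correction cannot cross $C_0$, so the trace on $C_0$ is kept.
\item \textbf{The coupling.} Along $H$ we remove the error on $z>0$ by solving backward in time. This gives a smooth flow to the right of $H$ with the same trace as the fan. We use the free functions to make its initial data compatible with a single discontinuity, solve that problem, and put the fan back.
\end{itemize}

\section{The data along a characteristic front}

\subsection{Construction of fronts}\label{sec:fronts}
\begin{lemma}\label{lem:HJ}
Let $\mathring\cH(t,z,\xi)$ be smooth with $\mathring\cH(t,z,0)=0$, and let $\cH(t,y,z,\xi)=\mathring\cH+O(\eps)$ near $(z,\xi)=(z_0,0)$. For $h(0,\cdot)=z_0+O(\eps)$, the equation $h_t=\cH(t,y,h,h_y)$ has a unique classical solution on $[0,t^*]\times\T$. It satisfies $h=z_0+O(\eps)$, also when $z_0$ is treated as a variable.
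\end{lemma}

\begin{proof}
The characteristic equations are
\begin{equation}\label{eq:char}
\dot y=-\cH_\xi,\qquad \dot z=\cH-\xi\cH_\xi,\qquad \dot\xi=\cH_y+\xi\cH_z .
\end{equation}
For $\eps=0$ they give $z=z_0$ and $\xi=0$, and $y(0)\mapsto y(t)$ is a translation. For small $\eps$ the flow changes by $O(\eps)$, so this map remains a diffeomorphism of $\T$. The method of characteristics therefore applies on all of $[0,t^*]$.
\end{proof}

Extend the data on $x\ge0$ to $\R\times\T$, within $C\eps$ of $\Ur_r$ in $H^{N_0}$. The classical theory (Lemma \ref{lem:solve}(a) below) gives a solution $U_r=\Ur_r+O(\eps)$ on $[0,t^*]$. Lemma \ref{lem:HJ}, applied to $\phi-\lambda(\Ur_r)t$, gives its front $C_0$ through $\Ss$, and hence a characteristic datum. By Lemma \ref{lem:dod} below, $C_0$ and the solution to its right do not depend on the extension.

Now let $\kappa=t$. The graph $z=h(t,y)$ is a front of $W$ exactly when $h_t=\cH_W(t,y,h,h_y)$, where
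\[
\cH_W(t,y,z,\xi)=t^{-1}\big\{\Lambda\big(W(t,z,y),\phi_y+t\xi\big)-\phi_t-z\big\}.
\]
Suppose that $W=W_0+tO(\eps)$. At $t=0$ the braces equal $\lambda(W_0)-\lambda(U_0)-z=0$, so the singularity is removable:
\begin{equation}\label{eq:Ham}
\cH_W=-\mathring v^2_r\,\xi+\mathring c(z)\,\frac{\sqrt{1+t^2\xi^2}-1}{t}+O(\eps),\qquad \mathring c(z):=\mathring c_r+\mu z .
\end{equation}
Thus Lemma \ref{lem:HJ} applies to $\cH_W$.

\subsection{The normal jets}
\begin{lemma}\label{lem:jets}
Let $(\phi,U_0)$ be a characteristic datum near $\Ur$, and let $n\ge1$. There is a polynomial $W=\sum_{k=0}^nz^kU_k(t,y)$ such that, for bounded $z$,
\[
W=\Ur+\kappa'g^{-1}ze_1+O(\eps),\qquad P(W)=z^nO(\eps).
\]
If $\kappa=t$, then $W=W_0$ at $t=0$. If $\kappa=1$, then the functions $e_1\cdot U_k(0,\cdot)=O(\eps)$, $1\le k\le n$, may be prescribed.
\end{lemma}

\begin{proof}
For a power series $W=\sum z^kU_k$, the coefficient of $z^k$ in $P(W)$ is $(k+1)\cN U_{k+1}+G_k$, where
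\[
G_k=\kappa\,\partial_tU_k+\kappa\sum_{i+j=k}B(U_i)\partial_yU_j-k\kappa'U_k+\sum_{j=1}^kj\,\Ah(U_{k+1-j})U_j .
\]
Let $\perp$ denote projection on $r^\perp$, where $\cN$ is invertible. The coefficient vanishes if and only if
\begin{equation}\label{eq:recursion}
r\cdot G_k=0,\qquad (k+1)\cN U_{k+1}^\perp=-G_k .
\end{equation}
For $k=0$ the first equation is \eqref{eq:constraint}, and the second gives $U_1^\perp=O(\eps)$.

Let $k\ge1$, and suppose that $U_0,\dots,U_{k-1}$ and $U_k^\perp=O(\eps)$ are known. Write
\[
U_k=U_k^\perp+(\delta_{k1}\kappa'g^{-1}+\beta)\,r .
\]
We have $r=e_1+O(\eps)$ and $r\cdot\Ah(r)r=g+O(\eps)$. Up to terms with $O(\eps)$ coefficients, the last two terms of $G_k$ therefore contribute to $r\cdot G_k$ the amount
\[
\begin{cases}
-\kappa'(\kappa'g^{-1}+\beta)+g(\kappa'g^{-1}+\beta)^2=\kappa'\beta+g\beta^2,&k=1,\\
-k\kappa'\beta+(k+1)\kappa'\beta=\kappa'\beta,&k\ge2 .
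\end{cases}
\]
With $L=\partial_t+(r\cdot B(U_0)r)\partial_y$, the equation $r\cdot G_k=0$ thus has the form
\begin{equation}\label{eq:transport}
L(\kappa\beta)=O(\eps)+O(\eps)\beta+\big(O(\eps)-\delta_{k1}g\big)\beta^2 .
\end{equation}
Use the flow of $L$ to make $L=\partial_t$. The equation $\partial_t(\kappa\beta)=f$ is solved by
\[
\beta(t)=\beta(0)+\int_0^tf(\tau)\,d\tau\quad(\kappa=1),\qquad\qquad \beta(t)=\int_0^1f(\tau t)\,d\tau\quad(\kappa=t).
\]
Both integral operators are bounded on the algebra $C^m([0,t^*]\times\T)$. The contraction principle in a ball of radius $C\eps$ now solves \eqref{eq:transport} with $\beta=O(\eps)$. When $\kappa=1$, the value $\beta(0)=e_1\cdot U_k(0,\cdot)$ is free.

The background $\Ur+\kappa'g^{-1}ze_1$, with its planar front, solves \eqref{eq:P} exactly. Hence $G_k=O(\eps)$, and \eqref{eq:recursion} gives $U_{k+1}^\perp=O(\eps)$. Stop at $U_n$. Then $P(W)$ is a polynomial in $z$ with $O(\eps)$ coefficients, of which the first $n$ vanish.

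Finally let $\kappa=t$ and restrict to $t=0$, where $r=e_1$ and $\Ah=A$. There $G_0=0$, so $U_1^\perp=0$. If $U_0,\dots,U_{k-1}$ are the coefficients of $W_0$ and $U_k^\perp=0$, then $G_k=(\beta+\delta_{k1}g\beta^2)e_1$. Since $\beta$ is small, \eqref{eq:recursion} forces $\beta=0$ and $U^\perp_{k+1}=0$. By induction $W=W_0$.
\end{proof}

\section{Energy estimates}

\subsection{Symmetric systems with a small source}
On $[0,t^*]\times\R\times\T$ consider
\begin{equation}\label{eq:system}
\kappa V_t+\mathsf A(V)V_z+\mathsf B(V)V_y+\mathsf CV=f .
\end{equation}
The matrices $\mathsf A(V)$ and $\mathsf B(V)$ are symmetric and affine in $V$. Their coefficients, and $\mathsf C$, are functions of $(t,z,y)$ with $C^s$ norm at most $R$, where $s\ge4$. The source $f$ is $C^s$ and vanishes for $|z|>R$. The operator $\kappa\partial_t+\cR_W$ has this form, and $\mathsf A(0)=\cN$ on $z=0$ if $W=U_0$ there.

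We use the following classical facts, valid in both time directions where $\kappa>0$; see \cite{Kato} and \cite[Chapter 2]{MajdaBook}. Data in $H^s$ have a unique local solution in $C_tH^s$. It continues as long as its $H^s$ norm stays bounded. While $\|V\|_{H^s}\le1$, it satisfies
\begin{equation}\label{eq:Hs}
\kappa\Big|\frac{d}{dt}\|V\|_{H^s}\Big|\le K\|V\|_{H^s}+\|f\|_{H^s},\qquad K=K(R,s).
\end{equation}

\begin{lemma}\label{lem:dod}
Assume $\mathsf A(0)\le0$ on $z=0$ and $\kappa(t_0)>0$. Let $V\in C^1\cap C_tH^1$ have bounded gradient and solve \eqref{eq:system} with $f=0$ on $[t_0,t^*]\times\{z\ge0\}$. If $V(t_0)=0$ on $z\ge0$, then $V=0$ there for all $t$. The same holds on $\{z\le0\}$ if $V(t^*)=0$ there.
\end{lemma}

\begin{proof}
The terms $(\mathsf A(V)-\mathsf A(0))V_z$ and $(\mathsf B(V)-\mathsf B(0))V_y$ are bounded by $C|V|$. So $E_\pm=\int_{\pm z>0}|V|^2$ satisfies
\[
\Big|\kappa\dot E_\pm\mp\int_{z=0}V\cdot\mathsf A(0)V\,dy\Big|\le CE_\pm .
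\]
Thus $\kappa\dot E_+\le CE_+$ and $\kappa\dot E_-\ge-CE_-$. Apply Gronwall's inequality.
\end{proof}

\begin{lemma}\label{lem:solve}
There is an integer $M=M(R,s)$ with the following property. For small $\eps$, the system \eqref{eq:system} has a solution on $[0,t^*]$ with $V=O(\eps)$, of index $s-3$, in each of two cases.
\begin{itemize}
\item[(a)] $\kappa=1$, $\|f\|_{C^s}\le\eps$, and a datum of $H^s$ norm at most $\eps$ is given at $t=0$ or at $t=t^*$.
\item[(b)] $\kappa=t$, $\|t^{-M}f\|_{C^s}\le\eps$, and $V(0)=0$.
\end{itemize}
In case (b), if $\mathsf A(0)\le0$ on $z=0$ and $f=0$ for $z\ge0$, then $V=0$ for $z\ge0$.
\end{lemma}

\begin{proof}
Case (a) follows from \eqref{eq:Hs} and Gronwall's inequality, with time derivatives read from the equation.

For (b), take $M\ge\max(K+1,s)$, and let $V^\delta$ be the solution with $V^\delta(\delta)=0$. By \eqref{eq:Hs},
\[
\frac{d}{dt}\big(t^{-K}\|V^\delta\|_{H^s}\big)\le C\eps\,t^{M-K-1},\qquad\text{so}\qquad \|V^\delta\|_{H^s}\le C\eps\,t^M .
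\]
Hence $V^\delta$ exists on $[\delta,t^*]$ for small $\eps$, uniformly in $\delta$. By the equation and induction, $\|\partial_t^jV^\delta\|_{H^{s-j}}\le C\eps t^{M-j}$ for $j\le s-2$. So all derivatives of order at most $s-2$ are bounded by $C\eps t^2$. As $\delta\to0$, a subsequence converges in $C^{s-3}_{\rm loc}(t>0)$. The limit is a solution, and it extends by zero to $t=0$ as a $C^{s-3}$ function. The last assertion holds for each $V^\delta$ by Lemma \ref{lem:dod}.
\end{proof}

\subsection{The estimate without loss of derivatives}
This subsection is not used later. We show that a weight $e^{Kz}$ makes the equation for $V$ a positive system in the sense of Friedrichs \cite{Friedrichs}.

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
We argue by continuity from the assumption $\|V\|_{H^s}+\|h+u^*\|_{C^1}\le\eta$, where $\eta$ is a small constant and $\eps\ll\eta$. The slices are then uniformly Lipschitz, so the Sobolev and commutator inequalities hold uniformly on them. Also $\mathring c(z)$ is bounded below, and we fix $K$ with $K\mathring c\ge2s+2$.

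\emph{Step 1: the energy.} We have $P(Q)=tO(\eps)$, since $P(Q)$ is $O(\eps)$ and vanishes at $t=0$. By \eqref{eq:R},
\begin{equation}\label{eq:V}
tV_t+(\Gamma-\mathring cD)V_z+tB(W)V_y+g^{-1}\lambda(V)e_1=O(\eps)V+tO(\eps),
\end{equation}
where $\Gamma=\Ah(V)+O(\eps)$ is symmetric. For $X=\partial_z^i\partial_y^jV$ with $i+j\le s$, this gives
\[
tX_t+(\Gamma-\mathring cD)X_z+tB(W)X_y-i\mu DX+g^{-1}\lambda(X)e_1=Z,\qquad \|Z\|_{L^2}\le C(\eta+t)\|V\|_{H^s}+C\eps t .
\]
Multiply by $2e^{Kz}X$ and integrate. The boundary term on $z=h$ has the good sign, because $z=h$ is a front. The principal bulk term is $e^{Kz}$ times
\[
(K\mathring c+\mu-2i\mu)\big(2X_2^2+X_3^2\big)+2X_1(X_1-\theta X_2)\ \ge\ \tfrac32|X|^2 .
\]
Let $E=\sum_X\int e^{Kz}|X|^2$ and $\mathcal F=\sum_X\int_{z=0}|X\cdot\cN X|$. We obtain
\[
t\dot E+\tfrac32E\le C(\eta+t)E+C\eps t\sqrt E+\mathcal F .
\]
For small $\eta$ it follows that
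\begin{equation}\label{eq:tE}
\frac{d}{dt}(tE)\le C\,tE+C\eps^2t^2+\mathcal F .
\end{equation}

\emph{Step 2: the flux.} On $z=0$, the trace theorem at $t=\delta$ and \eqref{eq:flux} give $\|\partial^\beta V\|_{L^2(\T)}\le C\eps t$ for $|\beta|<s$. If $i=0$, then $X=0$ on $z=0$. Otherwise $X=\partial_z\partial^\beta V$ with $|\beta|<s$. Apply $\partial^\beta$ to \eqref{eq:V} at $z=0$, where $\Gamma-\mathring cD=\cN$. In each quadratic commutator term, one factor has order at most $s-2$ and so is bounded on $\T$. Therefore
\[
\|\cN X\|_{L^2(\T)}\le Ct\|\nabla_{t,y}\partial^\beta V\|_{L^2(\T)}+C\eps t .
\]
The nonzero eigenvalues of $\cN$ stay away from $0$, so $|X\cdot\cN X|\le C|\cN X|^2$. Hence $\int_\delta^t\mathcal F\le C\eps^2t^3$. Now \eqref{eq:tE} gives $\|V\|_{H^s}\le C\eps t$, and \eqref{eq:V} gives $\|V_t\|_{H^{s-1}}\le C\eps$.

\emph{Step 3: the vorticity.} We have $t\Omega_t+(\Gamma_{33}-\mathring c)\Omega_z+tv^2\Omega_y=0$. The computation of Step 1, for the third component alone, gives
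\[
\frac{d}{dt}(tE_\Omega)\le C\,tE_\Omega+C\sum_{|\beta|\le s}\int_{z=0}|\partial^\beta\Omega|^2,\qquad E_\Omega=\sum_{|\beta|\le s}\int e^{Kz}|\partial^\beta\Omega|^2 .
\]
By \eqref{eq:flux}, $E_\Omega\le C\eps^2$.

\emph{Step 4: the left boundary.} Formula \eqref{eq:Ham} holds for $Q$. Since $\|V\|_{C^2}\le C\eps t$, it also holds for $W$, with two derivatives in $(y,z,\xi)$. Along $z=h$, $\xi=h_y$, the equations \eqref{eq:char} then give $|\dot z|+|\dot\xi|\le C(\eps+\xi^2)$. As $\xi(\delta)=0$, we get $\|h+u^*\|_{C^1}\le C\eps$. This improves the continuity assumption and ends the proof.
\end{proof}

\section{The existence of rarefaction waves}

\begin{proof}[Proof of Theorem \ref{thm:fan}]
Fix $s\ge4$ and an interval $I=[-u',1]$ with $u^*<u'<\mathring c_r/\mu$. On $I$ the sound speed $c_0=c_r(0,0,y)+\mu z$ of $W_0$ is bounded below. Let $M$ be an integer, to be fixed in Step 2.

\emph{Step 1: an approximate solution.} For $1\le k\le M$ we construct $W^{(k)}$ on $[0,t^*]\times I\times\T$ with
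\begin{equation}\label{eq:approx}
W^{(k)}=W_0+tO(\eps),\qquad W^{(k)}|_{z=0}=U_0,\qquad P(W^{(k)})=t^kz^{\,M+s+1-k}O(\eps).
\end{equation}
At $t=0$ we have $P(W_0)=-c_0Dg^{-1}e_1=0$. So Lemma \ref{lem:jets}, with $\kappa=t$ and $n=M+s$, gives $W^{(1)}$.

Given $W^{(k)}$, let $j=M+s+1-k$ and put $W^{(k+1)}=W^{(k)}+t^kY(z,y)$. By \eqref{eq:R}, this adds to the coefficient of $t^k$ in $P$ the quantity
\begin{equation}\label{eq:Lk}
\cL_kY=kY-c_0D\,\partial_zY+g^{-1}\lambda(Y)e_1=
\begin{pmatrix}(k+1)Y_1-\theta Y_2\\ kY_2-2c_0\partial_zY_2\\ kY_3-c_0\partial_zY_3\end{pmatrix}.
\end{equation}
We solve $\cL_kY=-t^{-k}P(W^{(k)})|_{t=0}$, whose right side is $z^jO(\eps)$. The last two rows are linear ordinary differential equations, and we take $Y_2=Y_3=0$ at $z=0$. The first row then gives $Y_1$. Thus $Y=z^jO(\eps)$. By \eqref{eq:R} again, $P(W^{(k+1)})=t^kz^{j-1}O(\eps)$, and its coefficient of $t^k$ vanishes. This is \eqref{eq:approx} for $k+1$.

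\emph{Step 2: the correction.} Let $\widetilde W=W^{(M)}$. Take a smooth cutoff $\chi(z)\ge0$, supported in the interior of $I$ and equal to $1$ on $[-u^*,0]$. Consider on $\R\times\T$
\[
tV_t+\chi\,\cR_{\widetilde W}(V)=f:=-\chi\,\mathbf 1_{z<0}\,P(\widetilde W).
\]
This has the form \eqref{eq:system}. For any $M$, the functions $\widetilde W$ and $\phi$ are within distance $1$ of their background values in $C^{s+1}$ once $N_0$ is large and $\eps$ is small. So the bound $R$ \emph{does not depend on $M$}, and we may take $M=M(R,s)$ from Lemma \ref{lem:solve}.

Since $P(\widetilde W)=t^Mz^{s+1}O(\eps)$, we have $\|t^{-M}f\|_{C^s}\le C\eps$. Lemma \ref{lem:solve}(b) gives a solution $V=O(\eps)$ that vanishes at $t=0$ and for $z\ge0$. Then $W=\widetilde W+V$ satisfies $P(W)=0$ for $-u^*\le z\le0$. As $s$ is arbitrary, this proves 1).

\emph{Step 3: the fronts.} The function $W$ is defined for all $z\in I$ and equals $W_0+tO(\eps)$. So 2) follows from \eqref{eq:Ham} and Lemma \ref{lem:HJ}. Taking $h(0,\cdot)=-u$ gives $h=-u+O(\eps)$, with $h=0$ for $u=0$. The generators are the curves \eqref{eq:char}, and on them $y=\vartheta+\mathring v_r^2t+O(\eps)$. This proves 3).

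\emph{Step 4: uniqueness.} Let $W'$ be another solution as in 4), and let $V=W-W'$. Then $tV_t+\cR_{W'}(V)=0$, and the principal coefficients of this equation are those of $W$. Both $W_z$ and $W'_z$ are within $Ct$ of $g^{-1}e_1$. Let $z=h$ be a front of $W$, and put $E=\int_{h<z<0}|V|^2$. The boundary term vanishes on $z=0$ and has the good sign on $z=h$. So
\[
t\dot E\le\int_{h<z<0}\big(-\mu V\cdot DV-2V_1(V_1-\theta V_2)+Ct|V|^2\big)\le\big(\tfrac12+Ct\big)E .
\]
Thus $t^{-1/2}e^{-Ct}E$ is nonincreasing. It tends to $0$ as $t\to0$, because $|V|\le Ct$. Hence $E=0$.
\end{proof}

\section{Structural stability of the $R$-$R$ configuration}

The first two subsections serve all three configurations.

\subsection{The inner boundary and the auxiliary solution}\label{sec:aux}
Suppose that a function $a_+(y)=\mathring a_++O(\eps)$ has been chosen. It will be the value of $a$ on $\Ss$ just behind the fan. Since $\mathring c_+>0$, we can take $u^*>g(\mathring a_r-\mathring a_+)$ in Theorem \ref{thm:fan}. Let $H$ be the front $x=\phi+th$ with
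\[
h(0,y)=g\big(a_+(y)-a_r(0,0,y)\big).
\]
The graph $H$ and the trace $U_H=W(t,h,y)$ form a characteristic datum near $\Ur_+$. On $\Ss$ we have $U_H=(a_+,b_r,q_r)$.

\begin{proposition}\label{prop:aux}
Let $\alpha_1,\dots,\alpha_n=O(\eps)$ be functions on $\T$. In the closed region to the right of $H$ there is a classical solution $U_+=\Ur_++O(\eps)$ of \eqref{eq:Euler} such that $U_+=U_H$ on $H$, and $\partial_x^ka_+=\alpha_k$ on $\Ss$ for $1\le k\le n$.
\end{proposition}

\begin{proof}
Use the coordinates attached to $H$ with $\kappa=1$, so that $z=x$ at $t=0$. Fix $s\ge n+3$. Lemma \ref{lem:jets} gives a polynomial of degree $s+1$ with the required trace and derivatives. Cut off its difference from $\Ur_+$ away from $z=0$, and call the result $\widetilde W$. Then $f=-\mathbf 1_{z>0}P(\widetilde W)$ has compact support, and $\|f\|_{C^s}\le C\eps$.

By Lemma \ref{lem:solve}(a) we can solve $V_t+\cR_{\widetilde W}(V)=f$ backward from $V(t^*)=0$. By Lemma \ref{lem:dod}, $V=0$ for $z\le0$. So the derivatives of $V$ up to order $s-3$ vanish on $z=0$. Take $U_+=\widetilde W+V$ on $z\ge0$.
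\end{proof}

We call $U_+$ an \emph{auxiliary solution}. It is used as follows.

\medskip
{\bf Putting the fan back.} Let $U^\sharp$ be a solution with initial value $U_+(0)$ on $x\ge0$. Suppose that it is classical, with $U^\sharp-\Ur_+\in C_tH^3$, on and to the right of $H$. By \eqref{eq:R} and Lemma \ref{lem:dod}, $U^\sharp=U_+$ in that region. In particular $U^\sharp=U_H$ on $H$.

Keep $U^\sharp$ to the left of $H$, and replace it by the fan between $H$ and $C_0$ and by $U_r$ to the right of $C_0$. The new function is bounded, and continuous across $H$ and $C_0$ for $t>0$. So it satisfies the conservation laws, and conserves energy, across these surfaces. Its initial value on $x>0$ is the original $U_r$. It is not $C^1$ across $H$ or $C_0$, because $\partial_xa\ge(gt^*)^{-1}-C\eps$ in the fan and $\partial_xa=O(\eps)$ next to it.

\subsection{The jets of the auxiliary solution on $\Ss$}
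Let $U$ be a solution that is smooth up to $\Ss$. Let $x=\psi(t,y)$ be a graph with $\psi(0,\cdot)=0$ and initial speed $\sigma=\psi_t(0,\cdot)$. Using \eqref{eq:Euler} to remove time derivatives, we find on $\Ss$
\begin{equation}\label{eq:trace}
\partial_t^k\big(U(t,\psi,y)\big)=\big(\sigma-A(U)\big)^k\partial_x^kU+\Pi_k .
\end{equation}
Here $\Pi_k$ is a polynomial in $\partial_t^i\psi$ for $i\le k$, and in $\partial_x^i\partial_y^jU$ for $i<k$ and $i+j\le k$.

Say that a quantity at $t=0$ has \emph{order $k$} if it is a smooth function of the traces $\partial_x^i\partial_y^jU_{l,r}$ on $\Ss$ with $i+j\le k$, and possibly of $z$. At step $k$ of an induction, write $f\equiv f'$ if $f-f'$ has order $k$ and does not involve $\partial_x^kU_{l,r}$. For example, quantities of order $k-1$ and their first $y$-derivatives are $\equiv0$. A quantity of order $k$ that vanishes for the background data is $O(\eps)$.

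\begin{lemma}\label{lem:forced}
On $\Ss$, the derivatives $\partial_x^kb_+$ and $\partial_x^kq_+$ are determined by the data, $a_+$ and $\alpha_1,\dots,\alpha_{k-1}$. Suppose that $a_+$ has order $0$ and that $\alpha_j$ has order $j$ for $j<k$. Then these two derivatives have order $k$, and
\begin{equation}\label{eq:q}
\rho_+^{-k}\partial_x^kq_+\equiv\rho_r^{-k}\partial_x^kq_r .
\end{equation}
\end{lemma}

\begin{proof}
Along a front, $\sigma-A=cD=\operatorname{diag}(0,2c,c)$. So the last two rows of \eqref{eq:trace} along $H$ determine $\partial_x^kb_+$ and $\partial_x^kq_+$ from $U_H$ and the lower derivatives. This proves the first assertion.

Let $W_k=\partial_t^kW|_{t=0}$. We claim that $\partial_t^kU_0$, $\partial_t^{k+1}\phi$, $W_k$ and $\partial_t^kh$ have order $k$ at $t=0$. This is clear for $k=0$, and we argue by induction. For the first two, use \eqref{eq:trace} along $C_0$ and $\phi_t=\Lambda(U_0,\phi_y)$. For the third, differentiate $P(W)=0$ $k$ times at $t=0$ to get
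\begin{equation}\label{eq:Wk}
\cL_kW_k\equiv g^{-1}(\partial_t^{k+1}\phi)\,e_1,\qquad W_k|_{z=0}=\partial_t^kU_0,
\end{equation}
and solve by \eqref{eq:Lk}. For the fourth, differentiate $h_t=\cH_W$ $k-1$ times. It follows that
\[
\partial_t^kU_H\equiv W_k|_{z=h}+g^{-1}(\partial_t^kh)\,e_1
\]
has order $k$. Hence so do $\partial_x^kb_+$ and $\partial_x^kq_+$.

Let $q_k(z)$ be the third component of $W_k$. The third row of \eqref{eq:Wk} is $c_0\partial_zq_k\equiv kq_k$. The density $\rho_0$ of $W_0$ satisfies $\rho_0c_0=\text{const}\cdot c_0^{1/\mu}$, so $(\rho_0c_0)^k$ solves the homogeneous equation. Using \eqref{eq:trace} at both edges of the fan, we get
\[
c_+^k\,\partial_x^kq_+\equiv q_k(h)\equiv\Big(\frac{\rho_+c_+}{\rho_rc_r}\Big)^kq_k(0)\equiv\Big(\frac{\rho_+c_+}{\rho_r}\Big)^k\partial_x^kq_r .\qedhere
\]
\end{proof}

When there is a fan on the left, reflection gives $\Cb_0$, $\Hb$ and an auxiliary solution $U_-$ to the left of $\Hb$. For it, the derivatives $\partial_x^kb_-$ are free, $\partial_x^ka_-$ and $\partial_x^kq_-$ are determined, and $\rho_-^{-k}\partial_x^kq_-\equiv\rho_l^{-k}\partial_x^kq_l$.

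\subsection{Construction of the $R$-$R$ configuration}\label{sec:RRproof}
On $\Ss$ choose $a_+=a_l$ and $b_-=b_r$. Since $q_l=q_r$, this gives $U_+=U_-$ there. Fix a large $n$. For $k=1,\dots,n$ in turn, choose the free derivatives by
\[
\partial_x^ka_+:=\partial_x^ka_-,\qquad \partial_x^kb_-:=\partial_x^kb_+ .
\]
By Lemma \ref{lem:forced} the right sides are already determined and have order $k$. They vanish for the background data, so they are $O(\eps)$. Since $\rho_+=\rho_-$, formula \eqref{eq:q} shows that the remaining equation $\partial_x^kq_+=\partial_x^kq_-$ has the form \eqref{eq:compat}. This defines $F_k$, and the equation holds by hypothesis.

So $U_-(0)$ and $U_+(0)$ agree to order $n$ at $x=0$. Together they form a datum within $C\eps$ of $\Ur_+$ in $H^n(\R\times\T)$. Let $U^\sharp$ be its solution, given by Lemma \ref{lem:solve}(a), and put both fans back. By Theorem \ref{thm:fan}, parts 2) and 4), the fans and their boundaries are uniquely determined by the data. This proves Theorem \ref{thm:main} for $R$-$R$.\qed

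\begin{remark}\label{rem:necessary}
Each choice of a jet above is forced by smoothness of the middle state up to $\Ss$. The choices in Section \ref{sec:SRproof} are likewise forced by the jump conditions. So \eqref{eq:compat} holds whenever a solution with the structure of Theorem \ref{thm:main} exists, up to the order allowed by its regularity.
\end{remark}

\section{Structural stability of the $S$-$R$ configuration}

\subsection{Majda's theorem on a single shock front}
Let $U_\pm$ be data on $\pm x\ge0$. Compute their time derivatives at $t=0$ from \eqref{eq:Euler}. Compute those of $\psi$ from $\psi(0,\cdot)=0$ and the first equation of \eqref{eq:shock}. The data are \emph{compatible to order $n$} if the other two equations of \eqref{eq:shock}, and their first $n$ time derivatives, then hold at $t=0$. The same definition applies to \eqref{eq:sheet}.

A planar shock with speed $\sigma$ is \emph{uniformly stable} if $(v^1_+-\sigma)^2(\rho_+/\rho_--1)<c_+^2$; see \cite{Majda1}. The jump conditions show that the left side equals $[p]/\rho_+$. This is less than $\gamma p_+/\rho_+=c_+^2$, so our background shock is uniformly stable.

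\begin{theorem}[Majda \cite{Majda1,Majda2}; see also \cite{Metivier}]\label{thm:Majda}
Let $\Ur_\pm$ form a uniformly stable planar shock with speed $\mathring\sigma$. Given $t^*$ and a large $m$, there are $n\ge m$ and $C$ such that the following holds for small $\eps$. If data $U_\pm$ are compatible to order $n$ and $\|U_\pm-\Ur_\pm\|_{H^{n+2}}\le\eps$, then \eqref{eq:Euler}, \eqref{eq:shock} has a unique piecewise $H^m$ solution $(U^\sharp_\pm,\psi)$ on $[0,t^*]$ with these data and $\psi(0,\cdot)=0$. The space-time $H^m$ norms of $U^\sharp_\pm-\Ur_\pm$ and $\psi-\mathring\sigma t$ are at most $C\eps$.
\end{theorem}

\begin{remark}\label{rem:import}
We do not reprove Theorems \ref{thm:Majda} and \ref{thm:CS}. We quote them in the setting in which \cite[Sections 9.1 and 10.1]{JL} applies them: small periodic data, a given time interval, and compatibility in the sense above. The original papers are written for non-periodic fronts. They use compatibility to build an approximate solution, which an iteration corrects by a small remainder.

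The linear bound $C\eps$ is not displayed in their existence statements, but it follows from their linear estimates. After the front is flattened, the perturbation $X$ solves the problem linearized at the planar front, with quadratic sources. So $\|X\|_{H^m}\le C\eps+C\|X\|_{H^m}\|X\|_{H^{m+d}}$ for a fixed $d$, and the last factor is small.
\end{remark}

\subsection{Construction of the $S$-$R$ configuration}\label{sec:SRproof}
Take $U_-=U_l$. We choose the auxiliary solution $U_+$ so that $U_-$ and $U_+(0)$ are compatible to order $n$.

\emph{Order $0$.} Let $\Phi(U_-,U_+)=[v^1]+J$. Since $J$ increases with $\rho_+$, we have $\partial\Phi/\partial a_+>0$. The implicit function theorem gives a unique $a_+=\mathring a_++O(\eps)$, of order $0$, with $\Phi(U_l,(a_+,b_r,q_r))=0$ on $\Ss$. This is the second equation of \eqref{eq:shock} at $t=0$, and the third is $v_l^2=v_r^2$. The first gives a speed $\sigma$ with
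\begin{equation}\label{eq:mass}
\rho_+(v^1_+-\sigma)=\rho_l(v^1_l-\sigma)>0 .
\end{equation}

\emph{Order $k\ge1$.} By induction, $\partial_t^j\psi$ has order $j-1$ at $t=0$ for $1\le j\le k$. Differentiate \eqref{eq:shock} $k$ times, and use \eqref{eq:trace} and $\psi_y(0,\cdot)=0$. The second equation becomes affine in $\alpha_k=\partial_x^ka_+$, with coefficient
\[
\frac{\partial\Phi}{\partial a_+}\,(\sigma-v_+^1-c_+)^k\ne0 .
\]
Its other terms are known and have order $k$, by Lemma \ref{lem:forced}. So it determines $\alpha_k$, which has order $k$ and is $O(\eps)$. The first equation then gives $\partial_t^{k+1}\psi$, of order $k$. The third equation becomes
\[
(\sigma-v^1_+)^k\partial_x^kq_+-(\sigma-v^1_l)^k\partial_x^kq_l=\text{a known quantity}\equiv0 .
\]
By \eqref{eq:mass} and \eqref{eq:q} it has the form \eqref{eq:compat}. This defines $F_k$, and the equation holds by hypothesis.

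\emph{The solution.} Apply Theorem \ref{thm:Majda}, with $m\ge N+3$, to the data $U_l$ and $U_+(0)$. Its shock $S$ is the graph of $\mathring\sigma t+tO(\eps)$, while $H$ is the graph of $\lambda(\Ur_+)t+tO(\eps)$. By \eqref{eq:mass}, $S$ lies strictly to the left of $H$ for $t>0$. So we can put the fan back as in Section \ref{sec:aux}. The only discontinuity of the result is the Lax shock $S$, so it is an entropy solution.

It remains to see that $S$ does not depend on the auxiliary solution. Let $U_+'$ be another one with the same $\alpha_1,\dots,\alpha_n$. By \eqref{eq:recursion} and \eqref{eq:transport}, it agrees with $U_+$ to order $n$ along $H$. Replacing $U^\sharp_+$ by $U'_+$ to the right of $H$ therefore gives a piecewise $H^m$ single-shock solution with data $U_l$, $U_+'(0)$ and the same shock. By uniqueness it is the solution that Theorem \ref{thm:Majda} gives for these data. This proves Theorem \ref{thm:main} for $S$-$R$.\qed

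\section{Structural stability of the $R$-$V$-$R$ configuration}

\subsection{The theorem of Coulombel and Secchi on a single vortex sheet}
\begin{theorem}[Coulombel--Secchi \cite{CS1,CS2}; see Remark \ref{rem:import}]\label{thm:CS}
Let $\Ur_\pm$ form a planar vortex sheet that satisfies \eqref{eq:supersonic}. Given $t^*$ and a large $m$, there are $n$ and $C$ such that the following holds for small $\eps$. If data $U_\pm$ are compatible to order $n$ and $\|U_\pm-\Ur_\pm\|_{H^{n+2}}\le\eps$, then \eqref{eq:Euler}, \eqref{eq:sheet} has a solution $(U^\sharp_\pm,\psi)$ on $[0,t^*]$ with these data and $\psi(0,\cdot)=0$. The space-time $H^m$ norms of $U^\sharp_\pm-\Ur_\pm$ and $\psi-\mathring v^1_\pm t$ are at most $C\eps$.
\end{theorem}

\subsection{Construction of the $R$-$V$-$R$ configuration}
On $\Ss$ choose $a_+=a_l$ and $b_-=b_r$. Then $[v^1]=[c]=0$, which is compatibility of order $0$. The initial speed is $\sigma=v^1_\pm$, so $\sigma-A(U_\pm)=\operatorname{diag}(-c,c,0)$.

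Let $1\le k\le n$. By \eqref{eq:trace} and $\psi_y(0,\cdot)=0$, the $k$-th time derivatives of the last two equations of \eqref{eq:sheet} prescribe
\[
(-c)^k[\partial_x^ka]-c^k[\partial_x^kb]\qquad\text{and}\qquad(-c)^k[\partial_x^ka]+c^k[\partial_x^kb]
\]
in terms of the jets already chosen. So they prescribe $[\partial_x^ka]$ and $[\partial_x^kb]$. By Lemma \ref{lem:forced}, $\partial_x^ka_-$ and $\partial_x^kb_+$ are known, and we meet the two conditions with the free derivatives $\partial_x^ka_+$ and $\partial_x^kb_-$. As before, these have order $k$ and are $O(\eps)$. No condition on the data arises.

Apply Theorem \ref{thm:CS}, with $m\ge N+3$, to $U_-(0)$ and $U_+(0)$. The surfaces $\Hb$, $\mathcal V$ and $H$ leave $\Ss$ with speeds that stay within $C\eps$ of $\mathring v^1_\pm-\mathring c_\pm$, $\mathring v^1_\pm$ and $\mathring v^1_\pm+\mathring c_\pm$. So the sheet $\mathcal V$ lies strictly between $\Hb$ and $H$ for $t>0$, and we can put both fans back. Energy is conserved across a vortex sheet, so the result is an entropy solution. This completes the proof of Theorem \ref{thm:main}.\qed

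\end{document}
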